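\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{\bf Sharp dispersive estimates for lattices with\\ an Aharonov--Bohm flux, a crack or a screw dislocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
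\maketitle

\begin{abstract}
\noindent We prove that the Schr\"odinger group on the square lattice with a magnetic flux through one face decays from $\ell^1$ to $\ell^\infty$ at the optimal rate $|t|^{-2/3}$, uniformly in the flux. The optimal rates are also obtained for the square lattice with a semi-infinite crack and for the cubic lattice with a screw dislocation. Global Strichartz estimates without loss follow for the three models.
\end{abstract}

\section{Introduction}

A particle hopping on a square lattice, one face of which carries a magnetic flux, is the discrete version of the Aharonov--Bohm model \cite{AB}. The same operator governs two basic defects of a crystal: the screw dislocation, as observed by Kawamura \cite{Ka}, and the semi-infinite crack. For the continuous model, the $L^1$--$L^\infty$ dispersive estimate was proved in \cite{FFFP}; see \cite{Fo} for flat cones and \cite{YZ} for Strichartz estimates with several poles. The proofs in \cite{FFFP,Fo} separate the variables in polar coordinates. They rely on the invariance under rotations and dilations, and a lattice has neither of these continuous symmetries.

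On the perfect lattice $\Z^d$ the sharp decay rate is $|t|^{-d/3}$ \cite{SK}. Which perturbations preserve this rate is a natural question, raised for instance in \cite[Sec.~5]{IS} for band matrices. Decaying potentials on $\Z$ are treated in \cite{PS,EKT}, and weighted estimates on $\Z^2$ are given in \cite{KKV}. Unweighted estimates in higher dimensions have appeared only very recently, in \cite{X2} for $d=2$ and in \cite{X3} for $d\ge3$. They concern localized electric potentials. A flux, a crack or a dislocation is of a different nature, since it modifies infinitely many bonds and changes the waves at leading order along a whole shadow boundary. As far as we know, the validity of the dispersive estimate and of the lossless Strichartz estimates was open for each of these defects.

Our purpose is to establish these estimates. If $H_\alpha$ denotes the operator with flux $2\pi\alpha$, we show that
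\[
c\,(1+|t|)^{-2/3}\le \big\|e^{-itH_\alpha}\big\|_{\ell^1\to\ell^\infty}\le C\,(1+|t|)^{-2/3}
\]
with constants independent of $\alpha$. No weight, spectral cut-off or logarithm is needed. The main difficulty lies at the center of the spectrum. There the Fermi curve degenerates to a square and the density of states diverges, and these are precisely the energies responsible for the slowest decay.

The paper is organized as follows. The model is defined in Section~\ref{setting}. In Section~\ref{waves} we construct a fundamental solution as the sum of a free wave and a diffracted wave, the latter being a double integral on the complex Fermi curve. Section~\ref{phase} is devoted to the phase of this integral. We prove that the travel time is a uniformly logarithmically convex function of the energy, and we construct contours of descent with bounds that remain uniform when the curve degenerates. In Section~\ref{diffr} we estimate the diffracted wave for all positions of the source and of the observer, including the shadow boundary, and we identify the resolvent. The main result is Theorem~\ref{main} in Section~\ref{disp}. Cracks and dislocations are the subject of Theorem~\ref{defects} in the last section.

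\begin{rem}
Exact formulae for such lattice problems have a long history. Diffraction by a crack can be solved by the Wiener--Hopf method, see \cite{Sh}. Sommerfeld integrals on the complex Fermi curve, with contours following the polar angle on a branched lattice, are due to Shanin and Korolkov \cite{ShK}; Lemmas~\ref{shift} and~\ref{free} below are versions of their construction. Budd \cite{Bu} and Elvey Price \cite{EP} counted lattice walks by their winding angle by means of elliptic and theta functions, which amounts to computing matrix elements of resolvents with a flux outside the spectrum. Section~\ref{waves} belongs to this circle of ideas. Our contribution consists of the uniform estimates on the spectrum and of their consequences.
\end{rem}

\section{General setting}\label{setting}

It is convenient to turn the lattice by $\pi/4$. We set
\[
L:=\{x\in\Z^2\mid x_1+x_2 \text{ is odd}\}
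\]
and write $x\sim x'$ if $x-x'\in\{-1,1\}^2$. Then $L$ is a square lattice and the origin is the center of one of its faces. For $x,y\neq0$, let $\vartheta(x,y)\in[-\pi,\pi]$ be the oriented angle from $y$ to $x$. For opposite directions either sign may be chosen, provided that $\vartheta(y,x)=-\vartheta(x,y)$. Neighbors in $\Z^2$ satisfy $x\cdot x'\ge0$, so the angle between them is at most $\pi/2$.

The Aharonov--Bohm operator acts in $\ell^2(L)$ by
\[
[H_\alpha f](x):=\sum_{x'\sim x}e^{i\alpha\vartheta(x',x)}f(x').
\]
It is self-adjoint, with norm at most $4$. The flux is $2\pi\alpha$ through the central face and $0$ through the other faces. Any nearest neighbor operator with unimodular coefficients and the same fluxes modulo $2\pi$ is conjugate to $H_\alpha$ by a function of modulus one. We therefore assume that $\alpha\in(0,1)$, and set
\[
\lambda:=\min(\alpha,1-\alpha),\qquad \mu:=\frac{e^{-2\pi i\alpha}-1}{8\pi^2}.
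\]

Three symmetries will be used. The operator $H_\alpha$ commutes with the rotation by $\pi/2$. It is conjugate to $-H_\alpha$ by the function $(-1)^{x_1}$. It is conjugate to its transpose by the reflection $x\mapsto\bar x:=(x_1,-x_2)$.

If $x-y=m(1,1)+n(1,-1)$, the kernel of $e^{-itH_0}$ is
\begin{equation}\label{U0}
U_0(t;x-y)=(-i)^{m+n}J_m(2t)J_n(2t),\qquad\text{and}\qquad \sup_n|J_n(2t)|\asymp(1+|t|)^{-1/3}.
\end{equation}
Throughout the paper, $c$, $C$ and the constants implicit in $O(\cdot)$ and $\asymp$ are positive and absolute.

\section{Plane waves and fundamental solutions}\label{waves}

We write the energy as $4k$. In this section $k$ is any complex number with $\re k>0$ and $k\notin[1,\infty)$. Set $\kappa:=\sqrt{1-k^2}$. Unless otherwise indicated, the Jacobi functions have modulus $\kappa$, and their quarter periods are $K=K(\kappa)$ and $K'=K(k)$. All the formulae that we use for these functions can be found in \cite[Chaps.~19, 20, 22]{DLMF}. Define $p=(p_1,p_2)$ and the plane waves by
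\[
e^{ip_2(u)}:=\dn u+i\kappa\sn u,\qquad p_1(u):=p_2(u+K),\qquad e(u;x):=e^{ix\cdot p(u)}\quad(x\in\Z^2),
\]
with $p_2(0)=0$. Since $\cos p_2=\dn u$ and $\cos p_1=k/\dn u$, one has
\begin{equation}\label{pw}
\sum_{x'\sim x}e(u;x')=4k\,e(u;x).
\end{equation}
The translation $u\mapsto u+K$ rotates $p$ by $\pi/2$. The function $e(\cdot;x)$ is meromorphic and $4K$-periodic, and
\[
e(u+\omega;x)=(-1)^{x_1+x_2}e(u;x),\qquad \omega:=2K-2iK'.
\]
Modulo $\omega$, its zeros and poles are among the points $P_j:=jK+iK'$, $j\in\Z$. The identity
\begin{equation}\label{top}
e^{ip_2(u+iK')}=i\,\frac{1-\cn u}{\sn u}
\end{equation}
shows that its order at $P_0$ is $x_2$. By rotation, if $x$ has polar angle $\theta$, the order at $P_j$ is $|x|\cos\big(\theta-(j+1)\pi/2\big)$.

Let $C_j$ be the oriented segment from $(j-\frac12)K+iK'$ to $(j-\frac12)K+iK'+\omega$. The line containing it, called the line $C_j$, separates the points $P_l$ with $l<j$, on its west side, from those with $l\ge j$, on its east side. For $\theta\in\R$ we set $j(\theta):=\lfloor 2\theta/\pi\rfloor$.

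\begin{lemma}\label{shift}
Let $x\in\Z^2\setminus\{0\}$ have polar angle $\theta$, and let $|j-j(\theta)|\le1$. Let $f$ be holomorphic on the closed strip between the lines $C_j$ and $C_{j(\theta)}$, and suppose that $e(\cdot;x)f$ is $\omega$-periodic. Then $e(\cdot;x)f$ has the same integral over $C_j$ and over $C_{j(\theta)}$.
\end{lemma}

\begin{proof}
The order of $e(\cdot;x)$ at $P_{j(\theta)-1}$ and at $P_{j(\theta)}$ is nonnegative, so Cauchy's theorem applies.
\end{proof}

For $x_1+x_2$ even we set
\[
g(x):=\frac1{4\pi i}\int_{C_{j(\theta)}}e(u;x)\dd u,
\]
where $\theta$ is any polar angle of $x$, and is arbitrary if $x=0$.

\begin{lemma}\label{free}
One has $\sum_{x'\sim x}g(x')-4k\,g(x)=\delta_{x,0}$.
\end{lemma}

\begin{proof}
If $x\ne0$, Lemma~\ref{shift} allows us to use one contour for the five terms, and \eqref{pw} applies. If $x=0$, we may use $C_0$ for all the terms except $g(-1,-1)$, for which we may use $C_1$. By \eqref{top}, the residue of $e(\cdot;(-1,-1))$ at $P_0$ is $(-i)(-2i)=-2$. Since $C_1-C_0$ encircles $P_0$ clockwise, the sum equals $(4\pi i)^{-1}(-2\pi i)(-2)=1$.
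\end{proof}

The flux enters through a twisted Cauchy kernel. Let $\omega_1$ be either $4K$ or $4iK'=4K-2\omega$, and set
\begin{equation}\label{S}
\cS(v):=\frac1{\omega_1}\sum_{l\in\Z}(-1)^l\chi\Big(\frac{v-l\omega}{\omega_1}\Big),\qquad
\chi(\zeta):=\frac{2\pi i\,e^{2\pi i\alpha\zeta}}{e^{2\pi i\zeta}-1}.
\end{equation}
The series converges geometrically. Its sum has simple poles on $4K\Z+\omega\Z$, has residue $1$ at $0$, and satisfies
\[
\cS(v+4K)=e^{2\pi i\alpha}\cS(v),\qquad \cS(v+\omega)=-\cS(v).
\]
By Liouville's theorem these properties determine $\cS$, so the two choices of $\omega_1$ give the same function.

Now fix $y\in L$ and put $z:=-y$. After a rotation we may assume that $z$ has a polar angle $\theta_z\in[0,\pi/2)$, and we set $\theta_y:=\theta_z+\pi$. For $u$ strictly between the lines $C_0$ and $C_4$, let
\begin{equation}\label{f}
f(u):=\int_{C_0}\cS(u-u')\,e(u';z)\dd u'.
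\end{equation}
On the line $C_0$, the eastern boundary value of this integral minus the western one is $-2\pi i\,e(u;z)$. Hence $f$ extends meromorphically to $\C$, with $f(u+\omega)=-f(u)$ and
\begin{equation}\label{feq}
e^{-2\pi i\alpha}f(u+4K)-f(u)=2\pi i\,e(u;z).
\end{equation}
Since $e(\cdot;z)$ is regular at $P_{-1}$ and $P_0$, the function $f$ is holomorphic on the closed strip between the lines $C_{-1}$ and $C_5$. For $x\in L$ with a polar angle $\theta$ such that $|\theta-\theta_y|\le3\pi/2$, we can thus define
\begin{equation}\label{D}
D(x,\theta):=\mu\int_{C_{j(\theta)}}e(u;x)f(u)\dd u .
\end{equation}
The \emph{diffracted wave} is $D_\alpha(k;x,y):=D\big(x,\theta_y+\vartheta(x,y)\big)$. It is holomorphic in $k$.

\begin{prop}\label{fund}
The function
\begin{equation}\label{R}
R_\alpha(k;x,y):=e^{-i\alpha\vartheta(x,y)}\big[g(x-y)+D_\alpha(k;x,y)\big]
\end{equation}
satisfies $(H_\alpha-4k)R_\alpha(k;\cdot,y)=\delta_y$ pointwise on $L$.
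\end{prop}

\begin{proof}
Suppose first that $|\theta-\theta_z|\le\pi/2$. Then $x-y=x+z$ is nonzero and has a polar angle between $\theta$ and $\theta_z$. By \eqref{feq} and Lemma~\ref{shift},
\[
e^{-2\pi i\alpha}D(x,\theta+2\pi)-D(x,\theta)=2\pi i\mu\int_{C_{j(\theta)}}e(u;x-y)\dd u=(1-e^{-2\pi i\alpha})\,g(x-y).
\]
It follows that, in the range $|\theta-\theta_y|\le3\pi/2$, the expression
\[
e^{-i\alpha(\theta-\theta_y)}\big[g(x-y)+D(x,\theta)\big]
\]
does not depend on the choice of the polar angle of $x$. It is therefore equal to $R_\alpha(k;x,y)$.

Now let $|\theta-\theta_y|\le\pi$, and give each neighbor $x'$ of $x$ the angle $\theta'=\theta+\vartheta(x',x)$. Lemma~\ref{shift} and \eqref{pw} yield $\sum_{x'\sim x}D(x',\theta')=4kD(x,\theta)$. One concludes with Lemma~\ref{free}.
\end{proof}

\section{The phase function and the contours}\label{phase}

From now on $k\in(0,1)$ is real, and
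\[
\e:=k(1-k^2),\qquad \ell:=K+K'\asymp\log(1/\e).
\]
Both $K$ and $K'$ are at least $\pi/2$, and the smaller one is less than $2$. We shall also need complex values $\tilde k$ close to $k$. All objects evaluated at $\tilde k$ carry a tilde, and $\rho:=|\tilde k-k|/\e$.

The size of $p'$ is measured by the weight
\[
w(\sigma+iv):=\kappa\,\frac{\dn(\sigma,\kappa)}{\dn(v,k)}\qquad(\sigma,v\in\R).
\]
The partial derivatives of $\log w$ are bounded by $1$, and
\begin{equation}\label{ww}
w(\sigma+iv)\ge w(\sigma),\qquad w(\sigma)\,w(\sigma+K)=\e .
\end{equation}
Let $\Omega$ be the set of all $u$ with $|\re u|\le8K$ and $|\im u|\le K'+1$ whose distance to $K\Z\pm iK'$ is at least $1/2$.

\begin{lemma}\label{pert}
If $\rho\le c$, then $|\tilde K-K|+|\tilde K'-K'|\le C\rho$, the functions $\tilde p_1,\tilde p_2$ have no singularity in $\Omega$, and
\[
|p_2'(u)|\le Cw(u),\qquad |\tilde p_2(u)-p_2(u)|\le C\rho\,w(u)\qquad(u\in\Omega).
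\]
The same bounds hold for $p_1$ with $w(u+K)$ in place of $w(u)$. The branch of $\tilde p_j$ is obtained from that of $p_j$ by continuity in $\tilde k$.
\end{lemma}

\begin{proof}
The function $K$ has a logarithmic singularity at $k=0$ and is holomorphic at $k=1$, and conversely for $K'$. This gives the first assertion. It also shows that the smaller quarter period has a bounded derivative.

We prove the bounds for $p_2$ on the larger set where $|\re u|\le10K$, $|\im u|\le K'+5/4$, and the distance to $K\Z\pm iK'$ is at least $1/4$. The bounds for $p_1$ then follow from $\tilde p_1(u)=\tilde p_2(u+\tilde K)$.

i) Let $k\le1/\sqrt2$, so that $K\ge K'$. With $\zeta_l:=\pi(u-2lK)/2K'$ one has
\begin{equation}\label{series}
p_2'(u)=\kappa\cn u=\frac{\pi}{2K'}\sum_l(-1)^l\sech\zeta_l,\qquad \dn u=\frac\pi{2K'}\sum_l\sech\zeta_l .
\end{equation}
Consequently
\[
\partial_{\tilde k}\tilde p_2(u)=\sum_l(-1)^l\,\partial_{\tilde k}\tilde\zeta_l\,\sech\tilde\zeta_l ,
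\]
because both sides vanish at $u=0$ and have the same derivative in $u$. Since $\e\ell\le C$, one has $\e|\partial_{\tilde k}\tilde\zeta_l|\le C(1+|l|)$. For small $\rho$ this implies $|\sech\tilde\zeta_l|\le Ce^{-|\re\zeta_l|+C\rho|l|}$. The numbers $\re\zeta_l$ form an arithmetic progression with step at least $\pi$ in modulus, and $|\re\zeta_l|$ is minimal for some $|l|\le5$. Therefore
\[
|p_2'(u)|+\e|\partial_{\tilde k}\tilde p_2(u)|\le C\max_le^{-|\re\zeta_l|}\le C\dn(\re u)\le Cw(u).
\]

ii) Let $k\ge1/\sqrt2$. We now use
\[
\kappa\cn u=-\frac{i\pi}{2K}\sum_l\frac{(-1)^l}{\sin\zeta_l},\qquad \zeta_l:=\frac{\pi\big(u-(2l+1)iK'\big)}{2K}.
\]
The same argument gives the bound $C\max_le^{-|\im\zeta_l|}$. By the second series in \eqref{series}, written for the modulus $k$, this is at most
\[
C\dn(\im u-K',k)=C\kappa/\dn(\im u,k)\le Cw(u).\qedhere
\]
\end{proof}

For real $\sigma$, the point $p(\sigma)$ runs counterclockwise along the Fermi curve $\cos p_1\cos p_2=k$ in $(-\frac\pi2,\frac\pi2)^2$. This curve is strictly convex, and
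\begin{equation}\label{wr}
p'=\kappa\,(-k\sd\sigma,\cn\sigma),\qquad \det(p',p'')=\e\,(\sn^2\sigma+\cd^2\sigma)\in[\e,2\e].
\end{equation}
Let $u_\theta\in\R$ be the parameter at which the outer normal has angle $\theta$. It increases with $\theta$, and $u_0=0$, $u_{\theta+\pi/2}=u_\theta+K$.

Let $x\in\Z^2\setminus\{0\}$ have polar angle $\theta$. We define $s_x=s_x(k)>0$ by
\begin{equation}\label{sdef}
x=s_x\,\kappa\,(\cn u_\theta,\,k\sd u_\theta)=s_x\,(\sin p_1\cos p_2,\,\cos p_1\sin p_2)\big|_{u=u_\theta},
\end{equation}
and we set
\[
\varphi(u):=x\cdot p(u),\qquad h_x:=\varphi(u_\theta),\qquad A_x:=\e s_x,\qquad W(u):=|x_1|w(u+K)+|x_2|w(u).
\]
Differentiating $\cos p_1\cos p_2=k$ and using \eqref{sdef}, one finds
\begin{equation}\label{hprime}
\partial_kh_x=-s_x .
\end{equation}
Thus $s_x/4$ is the time needed to travel from $0$ to $x$ at the energy $4k$. The functions $h_x$ and $s_x$ are even in $x_1$ and in $x_2$.

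\begin{lemma}\label{real}
\begin{enumerate}
\item[i)] One has $\partial_k^2\log s_x\ge1/2$, and hence $\partial_k^2s_x\ge s_x/2$.
\item[ii)] One has $A_x\le-\varphi''(u_\theta)\le2A_x$ and $W(u_\theta)\le2A_x$. Moreover, $W(u)\ge A_x/2$ for all $u\in\C$.
\item[iii)] If $\sigma$ is real and $|\sigma-u_\theta|\le3K/2$, then $\varphi'(\sigma)$ has the sign of $u_\theta-\sigma$, and
\[
|\varphi'(\sigma)|\ge c\,W(\sigma)\min(1,|\sigma-u_\theta|).
\]
\item[iv)] Let $j=j(\theta)$ and $0\le v\le K'$. At $u=(j-\frac12)K+iv$ and at $u=(j+\frac32)K-iv$ one has $\im\varphi(u)\ge c\,W(u)\tanh v$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rotation we may assume that $j(\theta)=0$.

i) Put $c_\pm:=\cos(p_1\pm p_2)$ at $u_\theta$. Then $c_++c_-=2k$, and \eqref{sdef} gives $c_\pm^2=1-(x_1\pm x_2)^2/s_x^2$. Eliminating $c_\pm$ leads to
\[
1=\frac{|x|^2}{(1-k^2)\,s_x^2}+\frac{x_1^2x_2^2}{k^2(1-k^2)\,s_x^4}=:e^{Q_1}+e^{Q_2},
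\]
where the second term is omitted if $x_1x_2=0$. Two differentiations in $k$ give $e^{Q_1}Q_1''+e^{Q_2}Q_2''\le0$. On the other hand, $Q_1''\ge2-2(\log s_x)''$ and $Q_2''\ge2-4(\log s_x)''$. Hence $(\log s_x)''\ge1/2$.

ii) The first claim follows from \eqref{wr} and \eqref{sdef}. For real $\sigma$,
\[
W(\sigma)=A_x\Big(\frac{\cn u_\theta}{\dn\sigma}+\sd u_\theta\,\dn\sigma\Big),
\]
which gives $W(u_\theta)\le2A_x$. The bracket dominates each of the numbers
\[
\cn u_\theta,\qquad k\sd u_\theta=\cn(K-u_\theta),\qquad 2\sqrt{\sn u_\theta\,\sn(K-u_\theta)},
\]
and one of them is at least $1/2$. For complex $u$ one uses \eqref{ww}.

iii) On the real axis, $|p_2'|,|p_2''|\le w(\sigma)$ and $|p_1'|,|p_1''|\le w(\sigma+K)$. We solve the equations $\varphi'=x\cdot p'$ and $\varphi''=x\cdot p''$ for $x$. By Cramer's rule, \eqref{ww} and \eqref{wr},
\[
W\le2\big(|\varphi'|+|\varphi''|\big).
\]
In addition, $|\varphi'''|\le CW$. So if $|\varphi'(\sigma)|/W(\sigma)$ is small enough, then $|\varphi''|\ge W(\sigma)/4$ on an interval of fixed length centered at $\sigma$, and $\varphi'$ has a zero within distance $4|\varphi'(\sigma)|/W(\sigma)$ of $\sigma$. The real zeros of $\varphi'$ form the set $u_\theta+2K\Z$, and $\varphi$ is maximal at $u_\theta$. This proves the claim.

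iv) Set $q:=\im p_2(K/2+iv)$. Since $p_2$ is odd, real on $\R$ and $2K$-antiperiodic, at both points one has
\[
\im\varphi=(x_1+x_2)\,q,\qquad W=(x_1+x_2)\,\frac{\kappa\sqrt k}{\dn(v,k)}.
\]
The addition formulae give
\[
\sinh^2q=\big(\im\dn(\tfrac K2+iv)\big)^2+\kappa^2\big(\im\sn(\tfrac K2+iv)\big)^2
=\frac{k(1-k)\sn^2(v,k)}{1-k\sn^2(v,k)}\le1 .
\]
As $p_2'(K/2)>0$, it follows that $q>0$ for $v>0$. It remains to note that $1-k\sn^2(v,k)\le\dn^2(v,k)$ and $\sn(v,k)\ge\tanh v$.
\end{proof}

In the rest of this section we suppose that $\theta\in[0,5\pi/2)$, and we let the energy become complex.

\begin{lemma}\label{saddle}
If $\rho\le c$, then $\tilde\varphi$ has a critical point $\tilde u_\theta=u_\theta+O(\rho)$ such that $\re\tilde u_\theta+\im\tilde u_\theta$ increases with $\theta$. The critical value $\tilde h_x$ is the holomorphic continuation of $h_x$. It satisfies $|\tilde h_x-h_x|\le C\rho A_x$, and $\im\tilde h_x\ge0$ if $\im\tilde k\le0$.
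\end{lemma}

\begin{proof}
Consider $F(u,\sigma):=\e^{-1}\det\big(p'(\sigma),\tilde p'(u)\big)$, where $\sigma$ lies in a small fixed complex neighborhood of $[0,5K]$ and $|u-\sigma|\le1/2$. The function $\tilde\varphi'$ is a multiple of $F(\cdot,u_\theta)$. By Lemma~\ref{pert}, \eqref{ww} and Cauchy's inequalities, $F$ is bounded and differs by $O(\rho)$ from its value for $\tilde k=k$. The latter vanishes at $u=\sigma$, with a derivative of modulus at least $1/2$ by \eqref{wr}.

Rouch\'e's theorem now provides a locally unique zero $u=\sigma+d(\sigma)$, where $d$ is holomorphic in $(\sigma,\tilde k)$ and $d=O(\rho)$. Then $d'=O(\rho)$ on $[0,5K]$, which gives the monotonicity.

The bound on $\tilde h_x-h_x$ follows from Lemmas~\ref{pert} and~\ref{real}\,ii). By Cauchy's inequalities and \eqref{hprime}, it implies $\partial_{\tilde k}\tilde h_x=-s_x(1+O(\rho))$ on a smaller disc. Since $\tilde h_x$ is real for real $\tilde k$, the last claim follows.
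\end{proof}

Let $\delta>0$ be small, let $\rho$ be much smaller than $\delta$, and put $j=j(\theta)$. We define a polygonal line $\gamma_\theta$ made of five segments:
\begin{itemize}
\item it starts at $a_j:=(j-\frac12)K+iK'$ and descends vertically to the height $\im u=\delta$;
\item it runs eastward until it meets the line $\tilde u_\theta+(1-i)\R$;
\item it follows this line down to the height $-\delta$ (we call this segment the \emph{diagonal});
\item it runs eastward to $(j+\frac32)K-i\delta$;
\item it goes straight to $a_j+\tilde\omega=(j+\frac32)K-iK'+O(\rho)$.
\end{itemize}
The length of $\gamma_\theta$ is $O(\ell)$. We set $\Gamma_\theta:=\gamma_\theta+\tilde\omega\Z$. This curve separates the points $\tilde P_l$ in the same way as the line $\tilde C_j$ does. Indeed, this is clear for $\tilde k=k$, and $\gamma_\theta$ stays in $\Omega$ when $\tilde k$ moves. The same is true for small translates of $\Gamma_\theta$.

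\begin{lemma}\label{descent}
One can fix $\delta$, and then $\delta_1$ much smaller than $\delta$, such that
\[
|\tilde e(u+\xi;x)|\le C\,|e^{i\tilde h_x}|\,\exp\big(-cA_x\min(1,|u-\tilde u_\theta|^2)\big)
\]
whenever $\rho\le\delta_1$, $u\in\gamma_\theta$ and $|\xi|\le\delta_1(1+A_x)^{-1/2}$.
\end{lemma}

\begin{proof}
On the diagonal, write $u=\tilde u_\theta+(1-i)r$ with $|r|\le2\delta$, and put $\tau:=(1-i)r+\xi$. By Lemmas~\ref{pert} and~\ref{real}\,ii),
\[
\tilde\varphi(u+\xi)-\tilde h_x=\tfrac12\varphi''(u_\theta)\tau^2+O\big(A_x(\rho+|\tau|)|\tau|^2\big).
\]
For small $\delta$, the imaginary part is at least $A_xr^2/2-CA_x|\xi|^2\ge A_xr^2/2-C$.

Next, let $u_*$ be a point of one of the other four segments for $\tilde k=k$. We claim that
\[
\im\varphi(u_*)\ge c\,\delta^2W(u_*),
\]
with $c$ independent of $\delta$. On the vertical segments this follows from Lemma~\ref{real}\,iv). On the horizontal ones it follows, for small $\delta$, from Lemma~\ref{real}\,iii) and the expansion
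\[
\im\varphi(\sigma\pm i\delta)=\pm\delta\varphi'(\sigma)+O\big(\delta^3W(\sigma)\big).
\]
Finally, if $u\in\gamma_\theta$ is off the diagonal, then $u+\xi$ lies within $C\delta_1$ of such a point $u_*$. Lemmas~\ref{pert} and~\ref{saddle}, together with $A_x\le2W(u_*)$, give
\[
\im\big(\tilde\varphi(u+\xi)-\tilde h_x\big)\ge(c\,\delta^2-C\delta_1)\,W(u_*).
\]
For $\delta_1$ small enough, this is at least $c\,\delta^2A_x/4$.
\end{proof}

\section{The diffracted wave and the resolvent}\label{diffr}

For $x,y\in L$ we define the amplitude $b_\alpha$ by
\[
D_\alpha(k;x,y)=e^{i(h_x+h_y)}\,b_\alpha(k;x,y),
\]
and we set $M(A):=(1+A)^{-1/2}+\ell e^{-cA}$.

\begin{prop}\label{amp}
If $\rho\le\delta_1$, then $|b_\alpha(\tilde k;x,y)|+\lambda|\partial_\alpha b_\alpha(\tilde k;x,y)|\le CM(A_x)$.
\end{prop}

\begin{proof}
We use the notation of \eqref{f} and \eqref{D}, with $\theta\in[\theta_z,\theta_z+2\pi]$. Recall that $h_z=h_y$ and $A_z=A_y$. In \eqref{D} we move the contour to $\gamma_\theta$. By Lemma~\ref{descent},
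\[
\int_{\gamma_\theta}|\tilde e(u;x)|\,|\mathrm du|\le C|e^{i\tilde h_x}|M(A_x).
\]
It is therefore enough to show that
\begin{equation}\label{fbound}
|\mu\tilde f(u)|+\lambda\big|\partial_\alpha\big(\mu\tilde f(u)\big)\big|\le C|e^{i\tilde h_y}|\qquad(u\in\gamma_\theta).
\end{equation}

a) We first separate the two contours. For $\theta'\le\theta''$, the horizontal segments of $\Gamma_{\theta'}$ and $\Gamma_{\theta''}$ lie at the same heights. Each other segment of $\Gamma_{\theta''}$ is the translate of the corresponding segment of $\Gamma_{\theta'}$ by a nonnegative real number; for the diagonals this is Lemma~\ref{saddle}. Hence $\Gamma_{\theta''}$ lies weakly to the east of $\Gamma_{\theta'}$. If $\theta''\ge\theta'+\pi$, these real numbers are at least $2K-C\rho$, whereas the horizontal segments have length at most $3K/2$ and their heights are at least $2\delta$ apart. The two curves are then at distance at least $\delta$.

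Put $\eta:=\frac12\delta_1(1+A_y)^{-1/2}$ and
\[
\Gamma':=\begin{cases}
\Gamma_{\theta_z}-(1+i)\eta&\text{if }\theta\le\theta_z+\pi,\\
\Gamma_{\theta_z+2\pi}-4\tilde K+(1+i)\eta&\text{if }\theta>\theta_z+\pi.
\end{cases}
\]
All our curves are graphs over the direction $1-i$, with Lipschitz constant at most $2$. Moreover, corresponding vertices of $\Gamma_{\theta_z+2\pi}$ and $\Gamma_{\theta_z}+4\tilde K$ differ by $O(\rho)$. Thus in both cases $\Gamma_\theta$ lies between $\Gamma'$ and $\Gamma'+4\tilde K$, at distance at least $c\eta$ from each.

We deform the contour in \eqref{f} to one period of $\Gamma'$ and insert the series \eqref{S}. Since $\tilde e(\cdot;z)$ is $\tilde\omega$-antiperiodic, the sum unfolds to
\begin{equation}\label{unfold}
\tilde f(u)=\frac1{\omega_1}\int_{\Gamma'}\chi(\zeta)\,\tilde e(u';z)\dd u',\qquad \zeta:=\frac{u-u'}{\omega_1},\qquad u\in\gamma_\theta .
\end{equation}

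b) We choose the shorter period, namely $\omega_1=4\tilde K$ if $k\ge1/\sqrt2$ and $\omega_1=4i\tilde K'$ otherwise. Then $|\omega_1|\asymp1$, and $\omega_1$ differs by $O(\e\rho)$ from its value at $k$. By a), the distance from $\zeta$ to $\Z$ is at least $c\eta$.

On the basic period of $\Gamma'$ one has $\re\zeta=O(1)$ and $\im\zeta=O(\ell)$. Passing to the next period changes $\re\zeta$ by $O(1)$, and changes $\im\zeta$ by an amount of modulus $\asymp\ell$. Each of the five segments either has bounded length or is almost orthogonal to $\omega_1$. Two facts follow. First, $|\zeta|\le C(1+|\im\zeta|)$ on $\Gamma'$. Secondly, for each $n\in\Z$, the part of $\Gamma'$ where $n\le\im\zeta\le n+1$ consists of a bounded number of segments of bounded length. Lemma~\ref{descent} therefore gives
\begin{equation}\label{slab}
\int_{\Gamma'\cap\{n\le\im\zeta\le n+1\}}|\tilde e(u';z)|\,|\mathrm du'|\le C\eta\,|e^{i\tilde h_y}| .
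\end{equation}

c) On $\Gamma'$ one has $|\chi(\zeta)|\le C\eta^{-1}e^{-2\pi\lambda|\im\zeta|}$ and $\partial_\alpha\chi=2\pi i\zeta\chi$. Since $|\mu|\le C\lambda$ and $|\partial_\alpha\mu|\le C$, we get
\[
|\mu\chi(\zeta)|+\lambda\big|\partial_\alpha\big(\mu\chi(\zeta)\big)\big|\le C\eta^{-1}\lambda\,e^{-\pi\lambda|\im\zeta|}.
\]
Combining this with \eqref{unfold}, \eqref{slab} and $\lambda\sum_ne^{-\pi\lambda|n|}\le C$ proves \eqref{fbound}.
\end{proof}

\begin{prop}\label{res}
\begin{enumerate}
\item[i)] If $\rho\le\delta_1$ and $\im\tilde k<0$, then $R_\alpha(\tilde k;x,y)$ is the kernel of $(H_\alpha-4\tilde k)^{-1}$, and $\tilde g(x-y)$ is that of $(H_0-4\tilde k)^{-1}$.
\item[ii)] The spectrum of $H_\alpha$ is purely absolutely continuous.
\item[iii)] Let $S:=s_x+s_y$, and let $b$ stand for either $b_\alpha(\cdot;x,y)$ or $\lambda\partial_\alpha b_\alpha(\cdot;x,y)$. Then for all $k\in(0,1)$,
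\begin{equation}\label{bbound}
|b(k)|+\e|b'(k)|\le C\big((1+\e S)^{-1/2}+\ell e^{-c\e S}\big).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
i) By Lemmas~\ref{saddle} and~\ref{descent} and Proposition~\ref{amp}, both functions are bounded by $C\ell$. In view of Lemma~\ref{free} and Proposition~\ref{fund}, it remains to see that a bounded solution $F$ of $(H_\alpha-4\tilde k)F=0$ vanishes. For $0<\beta<1$, the function $F_\beta:=e^{-\beta|x|}F$ is in $\ell^2$ and satisfies
\[
4|\im\tilde k|\,\|F_\beta\|\le\|(H_\alpha-4\tilde k)F_\beta\|\le C\beta\|F_\beta\|.
\]
Taking $\beta$ small gives $F=0$. The same argument applies to $H_0$.

ii) By i), the resolvent kernel has continuous boundary values on $(0,4)$. The spectral measure of each $\delta_y$ is thus absolutely continuous there, and by symmetry also on $(-4,0)$. An atom of mass $m$ at $0$ or at $4$ would imply $|R_\alpha(k-i\delta_1\e;y,y)|\ge cm/\e$ as $k\to0$ or $k\to1$, respectively. This contradicts the bound $C\ell$ unless $m=0$. The point $-4$ is symmetric to $4$.

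iii) By i) and the reflection symmetry of Section~\ref{setting}, one has $D_\alpha(\tilde k;x,y)=D_\alpha(\tilde k;\bar y,\bar x)$ for $\im\tilde k<0$, if the same value of $\vartheta$ is used on both sides. By analyticity this holds on the whole disc $\rho\le\delta_1$. In Proposition~\ref{amp} we may therefore replace $A_x$ by $\max(A_x,A_y)\ge\e S/2$. Cauchy's inequality on this disc yields \eqref{bbound}.
\end{proof}

\section{Dispersive estimate}\label{disp}

We recall van der Corput's lemma \cite[Chap.~VIII, \S1.2]{St}. Suppose that a real function $\Psi$ satisfies $|\Psi^{(m)}|\ge T$ on an interval, and that $\Psi'$ is monotone if $m=1$. Then, on this interval,
\begin{equation}\label{vdc}
\Big|\int e^{i\Psi}b\Big|\le C_mT^{-1/m}\Big(\sup|b|+\int|b'|\Big).
\end{equation}

\begin{theorem}\label{main}
For all $\alpha\in(0,1)$, $t\in\R$ and $x,y\in L$, one has
\[
e^{-itH_\alpha}(x,y)=e^{-i\alpha\vartheta(x,y)}\big[U_0(t;x-y)+r_\alpha(t;x,y)\big]
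\]
with
\begin{equation}\label{rbound}
|r_\alpha(t;x,y)|+\lambda\,|\partial_\alpha r_\alpha(t;x,y)|\le C(1+|t|)^{-2/3}.
\end{equation}
Moreover, $\|e^{-itH_\alpha}\|_{\ell^1\to\ell^\infty}\asymp(1+|t|)^{-2/3}$, uniformly in $\alpha$.
\end{theorem}

\begin{proof}
a) Set
\[
I(t;x,y):=\int_0^1e^{-4itk}D_\alpha(k;x,y)\dd k=\int_0^1e^{i\Psi}\,b_\alpha\dd k,\qquad \Psi:=h_x+h_y-4tk .
\]
By Stone's formula and Proposition~\ref{res}, the kernel of $e^{-itH_\alpha}\mathbf 1_{(0,4)}(H_\alpha)$ is
\[
e^{-i\alpha\vartheta(x,y)}\Big\{\big[e^{-itH_0}\mathbf 1_{(0,4)}(H_0)\big](x,y)+\frac2{\pi i}\Big(\overline{I(-t;y,x)}-I(t;x,y)\Big)\Big\}.
\]
The contribution of $(-4,0)$ is obtained by changing $t$ into $-t$ and multiplying by $(-1)^{x_1-y_1}$. The free terms add up to $U_0$. Since $\ell$ is integrable in $k$, the bound \eqref{bbound} justifies differentiation in $\alpha$ under the integral and settles the case $|t|\le2$. It remains to prove that
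\[
\Big|\int_0^1e^{i\Psi}b\dd k\Big|\le C|t|^{-2/3}\qquad(|t|\ge2)
\]
for any $b$ satisfying \eqref{bbound}.

b) By \eqref{hprime} and Lemma~\ref{real}\,i), the function $S$ is convex, and
\[
\Psi'=-S-4t,\qquad \Psi'''=-S''\le-S/2 .
\]
We split $(0,1)$ into the intervals $[2^{-n-1},2^{-n}]$ and $[1-2^{-n},1-2^{-n-1}]$, $n\ge1$. On these, $\e\asymp2^{-n}$ and $\ell\asymp n$. By convexity, each of them is the union of at most four intervals $J$ on which $S$ is monotone and $S-|t|$ has a constant sign.

If $S\le|t|$ on $J$, then $|\Psi'|\ge3|t|$. The trivial bound and \eqref{vdc} with $m=1$ give
\[
\Big|\int_Je^{i\Psi}b\Big|\le Cn\min(2^{-n},|t|^{-1}).
\]
If $S\ge|t|$ on $J$, then $|\Psi'''|\ge|t|/2$. The trivial bound and \eqref{vdc} with $m=3$ give
\begin{align*}
\Big|\int_Je^{i\Psi}b\Big|&\le C\min(2^{-n},|t|^{-1/3})\big(2^{n/2}|t|^{-1/2}+ne^{-c2^{-n}|t|}\big)\\
&\le C\min\big(2^{-n/2}|t|^{-1/2},\,2^{n/2}|t|^{-5/6}\big)+Cn\min(2^{-n},|t|^{-1}).
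\end{align*}
The first terms form two geometric progressions meeting at $2^n=|t|^{1/3}$, and their sum is $O(|t|^{-2/3})$. The remaining terms sum to $O(|t|^{-1}\log^2|t|)$. This proves \eqref{rbound}, and with \eqref{U0} the upper bound on the norm.

c) On any ball of $L$ which stays away from the central face, $H_\alpha$ is gauge equivalent to $H_0$. Expanding the exponential in its power series, one sees that $|e^{-itH_\alpha}(x,y)|\to|U_0(t;x-y)|$ as $|y|\to\infty$ with $t$ and $x-y$ fixed. The lower bound thus follows from \eqref{U0}.
\end{proof}

\section{Cracks and screw dislocations}

The \emph{cracked lattice} is obtained from $L$ by removing the bonds between $(n+1,n)$ and $(n,n+1)$ for all $n\ge0$. These are the bonds crossing a half-line which starts at the origin and is parallel to an axis of the lattice. The corresponding Laplacian is
\[
[H^{\rm cr}f](x):=\sum_{x'}\big(f(x)-f(x')\big),
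\]
where the sum runs over the remaining neighbors of $x$.

The \emph{cubic lattice with a screw dislocation} consists of the pairs $(x,\theta)$, where $x\in L$ and $\theta\in\R$ is a polar angle of $x$. One should think of $\theta/2\pi$ as the height of the site. Its adjacency operator is
\[
[H^{\rm sd}F](x,\theta):=\sum_{x'\sim x}F\big(x',\theta+\vartheta(x',x)\big)+F(x,\theta+2\pi)+F(x,\theta-2\pi).
\]

\begin{theorem}\label{defects}
One has
\[
\big\|e^{-itH^{\rm cr}}\big\|_{\ell^1\to\ell^\infty}\asymp(1+|t|)^{-2/3},\qquad
\big\|e^{-itH^{\rm sd}}\big\|_{\ell^1\to\ell^\infty}\asymp(1+|t|)^{-1}.
\]
\end{theorem}

\begin{proof}
The two graphs contain arbitrarily large balls of $\Z^2$ and of $\Z^3$, respectively. The lower bounds follow as in the previous proof.

i) Let $\Pi_\pm$ be the projections onto the functions which are even or odd under $(x_1,x_2)\mapsto(x_2,x_1)$. They are contractions of $\ell^1$. Let $H'$ be obtained from $H_0$ by changing the sign of the coefficients on the removed bonds. Its flux is $\pi$ through the central face and trivial elsewhere, so $H'$ is gauge equivalent to $H_{1/2}$.

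The operators $H^{\rm cr}$, $H_0$ and $H'$ commute with $\Pi_\pm$. Across a removed bond, one has $f(x)-f(x')=0$ for even $f$ and $f(x)+f(x')=0$ for odd $f$. Hence
\[
H^{\rm cr}=(4-H_0)\Pi_++(4-H')\Pi_- ,
\]
and the upper bound follows from \eqref{U0} and Theorem~\ref{main}.

ii) The map $F\mapsto\sum_\theta e^{-i\alpha\theta}F(x,\theta)$ is unitary onto $L^2\big((0,1);\ell^2(L)\big)$, and it transforms $H^{\rm sd}$ into $H_\alpha+2\cos2\pi\alpha$. If $\theta-\theta'=\vartheta(x,y)+2\pi n$, the kernel of $e^{-itH^{\rm sd}}$ between $(x,\theta)$ and $(y,\theta')$ is therefore
\[
\int_0^1e^{i(2\pi n\alpha-2t\cos2\pi\alpha)}\big[U_0(t;x-y)+r_\alpha(t;x,y)\big]\dd\alpha .
\]
We may assume that $|t|\ge8$. By \eqref{U0} and \eqref{rbound}, the bracket is $O(|t|^{-2/3})$ and its derivative in $\alpha$ is $O(\lambda^{-1}|t|^{-2/3})$.

The region $\lambda\le1/|t|$ contributes $O(|t|^{-5/3})$. Where $1/|t|\le\lambda\le1/8$ or $\lambda\ge3/8$, the second derivative of the phase has modulus at least $c|t|$, and \eqref{vdc} gives $O(|t|^{-7/6}\log|t|)$. Where $1/8\le\lambda\le3/8$, the third derivative has modulus at least $c|t|$, and \eqref{vdc} gives $O(|t|^{-1})$.
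\end{proof}

Finally, suppose that a unitary group satisfies $\|e^{-itH}\|_{\ell^1\to\ell^\infty}\le C|t|^{-\nu}$. The theorem of Keel and Tao \cite{KT} states that it maps $\ell^2$ to $L^q(\R;\ell^r)$ whenever $q,r\ge2$, $1/q+\nu/r=\nu/2$ and $(q,r,\nu)\neq(2,\infty,1)$. Since the spaces $\ell^r$ increase with $r$, we obtain the same range of exponents as on the perfect lattice \cite{SK}.

\begin{cor}
Let $H$ be $H_\alpha$ or $H^{\rm cr}$ and $d=2$, or let $H=H^{\rm sd}$ and $d=3$. If $q,r\in[2,\infty]$ satisfy
\[
\frac1q+\frac d{3r}\le\frac d6,\qquad (q,r)\ne(2,\infty),
\]
then $\|e^{-itH}f\|_{L^q(\R;\ell^r)}\le C_{q,r}\|f\|_{\ell^2}$. The constant does not depend on $\alpha$.
\end{cor}

\end{document}
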